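\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}

\title[Finite Weil--Petersson distance]
{Calabi--Yau degenerations at finite Weil--Petersson distance:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayakawa and Wang proved that a semistable degeneration of Calabi--Yau
$n$-folds is at finite Weil--Petersson distance exactly when some component
of the central fibre carries a nonzero holomorphic $n$-form. Their proofs
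rest on Schmid's orbit theorems and the Clemens--Schmid sequence. We show
directly that both conditions mean that the holomorphic volume of the fibres
stays bounded. The proof consists of calculus in the local model
$s=z_0\cdots z_k$ and one harmonic projection on a smooth fibre. It uses no
period map, monodromy or mixed Hodge structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a formula of Tian \cite{Ti}, the Weil--Petersson metric of a family of
Calabi--Yau $n$-folds $X_s$ has the potential $-\log V$, where $V(s)$ is the
squared $L^2$ norm of a holomorphic volume form on $X_s$. Candelas, Green and
H\"ubsch \cite{CGH} found nodal threefolds at finite distance in this metric.
The general one-parameter criterion is due to Hayakawa
\cite[Theorem 3.4]{Ha} and Wang \cite[Theorem 2.5]{W1}.

\begin{mainthm}
The central fibre of a semistable degeneration of Calabi--Yau $n$-folds lies
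at finite Weil--Petersson distance if and only if $H^{n,0}(Y)\neq0$ for some
irreducible component $Y$ of that fibre.
\end{mainthm}

The proofs in \cite{Ha,W1,W2} have three stages. The nilpotent orbit theorem
\cite{Sch} approximates $V$ by a polynomial in $-\log|s|$. The polarization
of the limiting mixed Hodge structure, which comes from the $SL_2$-orbit
theorem \cite{Sch}, identifies the degree of this polynomial. The
Clemens--Schmid sequence \cite{Cl} then transfers the answer to the mixed
Hodge structure of the central fibre. Monnee's recent criterion in several
parameters \cite{Mo} also rests on asymptotic Hodge theory.

We use none of these results. Instead we prove
\[
\text{finite distance}\iff V\text{ is bounded}\iff
H^{n,0}(Y)\ne0\text{ for some }Y
\]
from two observations. First, on $s=z_0\cdots z_k$ a logarithmic derivative
in $s$ of a fibre integral can be moved onto any one of the variables $z_j$.
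If we differentiate $k+1$ times and use each variable once, we gain the
factor $|z_0\cdots z_k|=|s|$. So $V$ is almost a polynomial in $-\log|s|$.
Second, a holomorphic $n$-form on $Y$ need only be extended to a
\emph{closed smooth} form on the total space, and for this the Poincar\'e
lemma suffices. Its harmonic part on $X_s$ then gives an upper bound for $V$.

Apart from calculus, the proof uses three textbook facts: Grauert's direct
image theorems (only to choose the volume form), the acyclicity of fine
sheaves, and the Hodge theorem on a compact K\"ahler manifold. The
projectivity assumptions of \cite{Ha} are not needed.

Several steps have precedents. The expansion in Lemma \ref{expansion} is a
weak form of Barlet's theorem on fibre integrals \cite{Ba}, which Yoshikawa
\cite{Yo} used in place of the nilpotent orbit theorem to find the
asymptotic curvature of $L^2$ metrics; we prove what we need directly. The
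leading term of $V$ is computed in logarithmic polar coordinates in
\cite{BJ,EFM}. The passage from the expansion to the distance is the
computation of Hayakawa and Wang. For relatively minimal models, Tosatti
\cite[Theorem 1.1]{To} showed that $V$ is bounded exactly when a resolution
of some component has a nonzero holomorphic $n$-form, and Corollary
\ref{necessary} adapts an argument that he credits to Boucksom. To reach such
a model one needs the minimal model program. Another route to the boundedness
of $V$ is the torsion-freeness of higher direct images of the canonical sheaf
\cite{Tk}. Section 3 replaces both by two short lemmas, the first of which is
a variant of the de Rham theorem for normal crossing varieties \cite{GS}.

Section 1 proves the first equivalence. Section 2 lets fibre integrals pass
to the limit and obtains a holomorphic form from a bound on $V$. Section 3
proves the converse and the theorem. Section 4 contains examples.

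\section{Degeneration and Weil--Petersson distance}

\begin{definition}\label{setup}
A \emph{degeneration of Calabi--Yau $n$-folds} is a proper holomorphic map
$\pi\colon\X\to\Delta$ from a connected K\"ahler manifold of dimension $n+1$
onto a disc, which is a submersion over $\Delta^*=\Delta\setminus\{0\}$, and
whose fibres $X_s$, $s\ne0$, are connected with trivial canonical bundle. It
is \emph{semistable} if $X_0$ is a reduced normal crossing divisor with
smooth components.
\end{definition}

Until Section 4 the degeneration is semistable. We write $\Sigma$ for the
singular locus of $X_0$, and shrink $\Delta$ when convenient. Each point of
$X_0$ is the centre of an \emph{adapted chart}: a coordinate polydisc of
radius less than $1$ in which $\pi=z_0\cdots z_k$ for some $0\le k\le n$.

By Grauert's theorems \cite[Chapter 10]{GR}, the sheaf $\pi_*K_\X$ is
coherent, and it is a line bundle over $\Delta^*$, where
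$h^0(X_s,K_{X_s})=1$. So, after shrinking $\Delta$, there is a nonzero
holomorphic $(n+1)$-form $\Omega$ on $\X$. As $X_0$ is reduced, we may divide
by a power of $\pi$ and assume that
\[
\Omega\text{ is holomorphic and does not vanish at every point of }X_0 .
\]
The equation $\Omega=d\pi\wedge\Omega_s$ defines a holomorphic $n$-form
$\Omega_s$ on $X_s\setminus\Sigma$ for every $s$, including $s=0$. Its
pointwise norm is $|\Omega|/|d\pi|$. If
$\Omega=f\,dz_0\wedge\dots\wedge dz_n$ in an adapted chart, then
\begin{equation}\label{local}
\Omega_s=f\,\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_k}
\qquad\text{where }z_1\cdots z_k\neq0 .
\end{equation}
We fix finitely many smooth functions $\rho_\alpha\geq0$, each compactly
supported in an adapted chart, whose sum is $1$ near $X_0$. By properness the
sum is $1$ on $X_s$ for all small $s$.

For $s\ne0$ write $s=e^{iw}$ and $w=x+iy$, so that $|s|=e^{-y}$, and put
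\[
V(s)=i^{n^2}\int_{X_s}\Omega_s\wedge\overline{\Omega_s}.
\]
Integrating only near a point of $X_0\setminus\Sigma$ where $\Omega\neq0$, we
see that $V\ge c>0$ for small $s$.

\begin{definition}
The \emph{Weil--Petersson metric} is the semipositive metric
\[
G\,|dw|^2,\qquad
G=-\partial_w\partial_{\bar w}\log V
 =-\tfrac14(\partial_x^2+\partial_y^2)\log V .
\]
It does not depend on the choice of the holomorphic family of volume forms
$\Omega_s$. The central fibre is \emph{at finite distance} if some path in
$\Delta^*$ tending to $0$ has finite length.
\end{definition}

Consider smooth functions of $(x,y)$ which are defined for large $y$ and are
$2\pi$-periodic in $x$. Call such a function \emph{negligible} if it and each
of its partial derivatives are $O(e^{-y/2})$, uniformly in $x$.

\begin{lemma}\label{expansion}
We have $V=P(y)+R$, where $P$ is a real polynomial and $R$ is negligible.
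\end{lemma}

\begin{proof}
By \eqref{local}, $V$ is a finite sum of integrals
\[
I(\varphi)(s)=\int_{z_0\cdots z_k=s}\varphi\,d\mu,\qquad
d\mu=\frac{d\lambda(z_1,\dots,z_n)}{|z_1\cdots z_k|^2},
\]
where $\lambda$ is Lebesgue measure and $\varphi=2^n\rho_\alpha|f|^2$. Let
$\varphi$ now be any smooth function with compact support in the unit
polydisc. At a point of the fibre in that support, $|s|\le|z_j|\le1$ for all
$j\le k$. Hence
\begin{equation}\label{crude}
|I(\varphi)(s)|\le C\,y^k\max_{z_0\cdots z_k=s}|\varphi| .
\end{equation}

Fix any $j\in\{0,\dots,k\}$ and write $z_j=r_je^{i\theta_j}$. Multiplication
of $z_j$ by $a\in\C^*$ maps the fibre over $s$ to the fibre over $as$ and
preserves $\mu$. Thus
$I(\varphi)(as)=I\bigl(\varphi(\dots,az_j,\dots)\bigr)(s)$, and
differentiation at $a=1$ gives
\begin{equation}\label{move}
\partial_xI(\varphi)=I(\partial_{\theta_j}\varphi),\qquad
\partial_yI(\varphi)=I(-r_j\partial_{r_j}\varphi).
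\end{equation}
Compute a partial derivative of $I(\varphi)$ of order at least $k+1$ by
\eqref{move}, using each of $j=0,\dots,k$ once in the last $k+1$ steps. The
result is $I(E_0\cdots E_k\psi)$, where $\psi$ is smooth with compact support
and each $E_j$ is $\partial_{\theta_j}$ or $-r_j\partial_{r_j}$. Since $E_j$
is a real-linear vector field in the variable $z_j$ alone,
\[
|E_0\cdots E_k\psi|\le C|z_0\cdots z_k| ,
\]
and the right side is $Ce^{-y}$ on the fibre. By \eqref{crude}, every partial
derivative of $V$ of order at least $n+1$ is $O(y^ne^{-y})$. In particular
$\partial_x^{n+1}V$ and $\partial_y^{n+1}V$ are negligible.

The operator $g\mapsto-\int_y^\infty g(x,u)\,du$ preserves negligible
functions and is a right inverse of $\partial_y$. Applying it $n+1$ times to
$\partial_y^{n+1}V$, we get a negligible $R$ with
$\partial_y^{n+1}(V-R)=0$. So $V-R=\sum_{l=0}^na_l(x)y^l$. The function
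$\partial_x^{n+1}(V-R)$ is both negligible and polynomial in $y$, hence zero.
Each $a_l$ is therefore a periodic polynomial in $x$, that is, a constant.
\end{proof}

\begin{theorem}\label{distance}
The central fibre is at finite distance if and only if $V$ is bounded as
$s\to0$.
\end{theorem}

\begin{proof}
Since $V\ge c$, we have $P\ge c/2$ for large $y$. So
$\log V-\log P=\log(1+R/P)$ is negligible, and
\[
G=-\tfrac14(\log P)''+O(e^{-y/2}).
\]
If $V$ is bounded, then $P$ is constant, $G=O(e^{-y/2})$, and a ray
$x=\text{const}$ has finite length. Otherwise $P$ has degree $m\ge1$, and
$G=m/(4y^2)+O(y^{-3})\ge 1/(9y^2)$ for large $y$, uniformly in $x$. Along any
path tending to $s=0$ we have $y\to\infty$, so a tail of the path has length
at least $\int|dy|/(3y)=\infty$.
\end{proof}

\section{Limits of fibre integrals}

Let $dv$ be the volume element that the K\"ahler metric of $\X$ induces on
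the fibres. Integrals and $L^2$ norms on $X_0$ are taken over
$X_0\setminus\Sigma$.

\begin{lemma}\label{limit}
Let $F$ be a continuous function on $\X\setminus\Sigma$ with
$|F|\le C/|d\pi|$ near $X_0$, for instance a bounded one. Then $F$ is
integrable on $X_0$, and
\[
\lim_{s\to0}\int_{X_s}F\,dv=\int_{X_0}F\,dv .
\]
\end{lemma}

\begin{proof}
Replace $F$ by $\rho_\alpha F$ and work in an adapted chart. Up to a null
set, each fibre is divided into $k+1$ pieces according to which of
$|z_0|,\dots,|z_k|$ is strictly the smallest. By symmetry it is enough to
treat the piece where this is $|z_0|$. It is the graph
\[
z_0=s/(z_1\cdots z_k)
\]
over an open set $B_s$ in the unit polydisc of $z'=(z_1,\dots,z_n)$. The
slopes are $|\partial z_0/\partial z_j|=|z_0/z_j|\le1$ for $1\le j\le k$, and
$0$ for $j>k$. On the support of $F$ we therefore have
$dv\le C\,d\lambda(z')$, and also $|d\pi|\ge C^{-1}|z_1\cdots z_k|$. So, as a
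function of $z'$, the integrand is dominated by $C/|z_1\cdots z_k|$, which is
integrable on the polydisc.

A fixed $z'$ in the chart with $z_1\cdots z_k\neq0$ lies in $B_s$ for all
small $s$. As $s\to0$, the point of the graph over $z'$ and its tangent space
converge to those of $\{z_0=0\}$. The lemma follows by dominated convergence.
\end{proof}

\begin{corollary}\label{necessary}
If $V$ is bounded, then $\Omega_0$ extends to a holomorphic $n$-form on each
component of $X_0$, and one of these forms is nonzero.
\end{corollary}

\begin{proof}
Apply Lemma \ref{limit} to $F=\min(|\Omega|^2/|d\pi|^2,N)$ and let
$N\to\infty$. This gives
\begin{equation}\label{fatou}
\|\Omega_0\|^2_{X_0}\le\liminf_{s\to0}V(s)<\infty .
\end{equation}
By \eqref{local}, $f(0,z')/(z_1\cdots z_k)$ is locally square integrable on
$\{z_0=0\}$. A simple pole is not square integrable, so this function is
holomorphic. The same holds on the other branches. Finally $\Omega_0\neq0$ by
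the choice of $\Omega$.
\end{proof}

\section{Central fibre and harmonic projection}

\begin{lemma}\label{closed}
Let $\eta$ be a holomorphic $n$-form on a component $Y$ of $X_0$. There is a
closed smooth $n$-form $\gamma$ on a neighbourhood of $X_0$ whose pull-back
to $Y$ is $\eta$ and whose pull-back to every other component is zero.
\end{lemma}

\begin{proof}
We first ignore closedness. In an adapted chart that misses $Y$, put
$\beta_\alpha=0$. In one that meets $Y$, number the coordinates so that
$Y=\{z_0=0\}$, and let $\beta_\alpha$ be the pull-back of $\eta$ by
$(z_0,z')\mapsto(0,z')$. It is a multiple of $dz_1\wedge\dots\wedge dz_n$, so
it pulls back to zero on $\{z_j=0\}$ for $j\ge1$. Hence
$\beta=\sum\rho_\alpha\beta_\alpha$ has the required pull-backs.

Let $\I^p$ be the sheaf on $X_0$ whose stalks are the germs of smooth
$p$-forms of $\X$ that pull back to zero on every component. Its global
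sections are such forms defined near $X_0$. These sheaves admit partitions of
unity, so they are fine. The complex
\[
0\to\I^0\xrightarrow{\ d\ }\I^1\xrightarrow{\ d\ }\I^2\to\cdots
\]
is exact. In degree $0$ this holds because a constant that vanishes on $X_0$
is zero. In higher degrees it is the Poincar\'e lemma in an adapted chart,
whose radial homotopy operator commutes with pull-back to the coordinate
hyperplanes. Fine sheaves are acyclic, so the complex of global sections is
exact too.

Since $d\eta=0$, the form $d\beta$ is a closed section of $\I^{n+1}$. Thus
$d\beta=d\sigma$ for a section $\sigma$ of $\I^n$, and we take
$\gamma=\beta-\sigma$.
\end{proof}

For $n$-forms on a compact K\"ahler $n$-fold $M$, put
$Q(a,b)=i^{n^2}\int_Ma\wedge\bar b$. This is a Hermitian form, and
$|Q(a,b)|\le\|a\|\,\|b\|$ in the $L^2$ norm because the Hodge star is an
isometry. If $b$ has type $(n,0)$, then $*\bar b=i^{n^2}\bar b$, so $Q(a,b)$
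is the $L^2$ inner product of $a$ and $b$. We write $a'=a-a^{n,0}$ for the
sum of the components of $a$ of the other types.

\begin{lemma}\label{hodge}
Suppose that $H^{n,0}(M)$ is spanned by $\Theta\neq0$. Then every closed
smooth $n$-form $a$ on $M$ satisfies
\[
\|\Theta\|^2\,\bigl(Q(a,a)-\|a'\|^2\bigr)\le|Q(a,\Theta)|^2 .
\]
\end{lemma}

\begin{proof}
Let $H$ be the orthogonal projection onto harmonic forms. By the Hodge
theorem for K\"ahler manifolds \cite[Chapter 0]{GH}, $a-Ha$ is exact, $H$
preserves types, and the harmonic $(n,0)$-forms are the holomorphic ones. Thus
\[
Ha=\frac{Q(a,\Theta)}{\|\Theta\|^2}\,\Theta+H(a'),
\]
and the two terms are $Q$-orthogonal by type. By Stokes' theorem,
\[
Q(a,a)=Q(Ha,Ha)
=\frac{|Q(a,\Theta)|^2}{\|\Theta\|^2}+Q\bigl(H(a'),H(a')\bigr).
\]
The last term is at most $\|H(a')\|^2\le\|a'\|^2$.
\end{proof}

We can now prove the theorem of the introduction.

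\begin{theorem}\label{main}
For a semistable degeneration of Calabi--Yau $n$-folds, the following are
equivalent:
\begin{enumerate}
\item[(i)] the central fibre is at finite Weil--Petersson distance;
\item[(ii)] $V$ is bounded as $s\to0$;
\item[(iii)] $H^{n,0}(Y)\ne0$ for some component $Y$ of $X_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{distance} is (i)$\Leftrightarrow$(ii), and Corollary
\ref{necessary} gives (ii)$\Rightarrow$(iii). Assume (iii). Take
$0\ne\eta\in H^{n,0}(Y)$, extend it to $\gamma$ by Lemma \ref{closed}, and
shrink $\Delta$ so that $\gamma$ is defined on $\X$. Let $\gamma_s$ be its
pull-back to $X_s\setminus\Sigma$. For small $s\neq0$, Lemma \ref{hodge} gives
\begin{equation}\label{key}
V(s)\,\bigl(Q(\gamma_s,\gamma_s)-\|\gamma_s'\|^2\bigr)
\le|Q(\gamma_s,\Omega_s)|^2 .
\end{equation}
Off $\Sigma$, the tangent spaces of the fibres form a holomorphic subbundle
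of $T\X$. So the fibrewise densities
\[
\frac{\gamma_s\wedge\overline{\gamma_s}}{dv},\qquad
|\gamma_s'|^2,\qquad
\frac{\gamma_s\wedge\overline{\Omega_s}}{dv}
\]
are continuous functions on $\X\setminus\Sigma$. Near $X_0$ the first two are
bounded, and the third has modulus at most
$|\gamma|\,|\Omega|/|d\pi|\le C/|d\pi|$. Lemma \ref{limit} applies to all
three. Now $\gamma_0$ is $\eta$ on $Y$ and zero elsewhere, and in particular
$\gamma_0'=0$. Therefore, as $s\to0$,
\[
Q(\gamma_s,\gamma_s)\to\|\eta\|^2>0,\qquad
\|\gamma_s'\|^2\to0,\qquad
Q(\gamma_s,\Omega_s)\to i^{n^2}\int_Y\eta\wedge\overline{\Omega_0},
\]
where the last integral converges absolutely. Then \eqref{key} yields
\begin{equation}\label{upper}
\limsup_{s\to0}V(s)\le
\frac{1}{\|\eta\|^2}\Bigl|\int_Y\eta\wedge\overline{\Omega_0}\Bigr|^2<\infty,
\end{equation}
which is (ii).
\end{proof}

\begin{remark}
The proof also recovers the fact, noted in \cite{Ha,W2}, that $Y$ is unique
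and $h^{n,0}(Y)=1$. Indeed \eqref{fatou}, \eqref{upper} and the
Cauchy--Schwarz inequality give
\[
\|\Omega_0\|_{X_0}^2\le
\frac{1}{\|\eta\|^2}\Bigl|\int_Y\eta\wedge\overline{\Omega_0}\Bigr|^2
\le\|\Omega_0\|_Y^2 ,
\]
so equality holds throughout. Hence $Y$ is the only component on which
$\Omega_0\neq0$, and $\eta$ is a multiple of $\Omega_0|_Y$.
\end{remark}

\section{Examples}

The following consequences are known; compare \cite[Section 4]{Ha} and
\cite{W1}.

\smallskip
\noindent\emph{Case 1. Curves.}
If elliptic curves degenerate to a cycle of smooth rational curves, no
component has a nonzero holomorphic $1$-form. The distance is infinite.

\smallskip
\noindent\emph{Case 2. K3 surfaces.}
In a Kulikov degeneration of type II or III \cite{Kul,PP}, each component is
rational or elliptic ruled, and so has $h^{2,0}=0$. A K\"ahler degeneration
of either type is therefore at infinite distance.

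\smallskip
\noindent\emph{Case 3. Nodes.}
Blowing up the nodes in $\X$ produces exceptional components of multiplicity
two. To obtain a semistable family we make a base change first.

\begin{proposition}
Let $\pi\colon\X\to\Delta$ be a degeneration of Calabi--Yau $n$-folds,
$n\ge2$, whose central fibre has only ordinary double points. Then the
central fibre is at finite distance.
\end{proposition}

\begin{proof}
Near a node we have $\pi=z_0^2+\dots+z_n^2$ in suitable coordinates. The base
change $s=t^2$ pulls back the metric, so it does not affect finiteness of the
distance. Blow up the singular points of the new total space
$\{\pi=t^2\}\subset\X\times\Delta$. The result is a submanifold of a blow-up
of $\X\times\Delta$ at finitely many points, hence K\"ahler. Its central
fibre is reduced, and consists of the blow-up $Y$ of $X_0$ at the nodes and of
disjoint smooth quadrics that meet $Y$ transversally.

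Choose $\Omega$ on $\X$ as in Section 1; that choice used only that $X_0$ is
reduced. Near a node, $\Omega_0=f\,dz_1\wedge\dots\wedge dz_n/(2z_0)$. In the
chart $z_1=u$, $z_j=uv_j$ $(j\ne1)$ of $Y$, this becomes
\[
\frac{f\,u^{n-2}}{2v_0}\,du\wedge dv_2\wedge\dots\wedge dv_n ,
\]
which has no pole along the exceptional divisor $u=0$. So $\Omega_0$ extends
to a nonzero holomorphic $n$-form on $Y$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
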